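# Fields with divergent Bombieri–Zannier sum, directly from Shafarevich's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checcoli and Fehm proved that every countable product of finite solvable groups is the Galois group of a totally real extension of $\mathbb Q$ with finite local degrees and divergent Bombieri–Zannier sum. The hard step is to realise a solvable group with prescribed primes splitting completely. They do this using a refined embedding theorem from inside the proof of Shafarevich's theorem. We show that the plain statement of Shafarevich's theorem, with no local information, is enough: one realises a larger group in an arbitrary way and passes to a subfield. An alternating sum in a group algebra shows that a suitable subfield exists.

## 1. Introduction

For a Galois extension $L/\mathbb Q$ put

$$\mathfrak S(L)=\sum_p\frac{\log p}{e_p\,(p^{f_p}+1)}.$$

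The sum runs over the primes at which $L$ has finite local degree, and $e_p,f_p$ are the ramification index and inertia degree. Bombieri and Zannier [BZ] showed that if $\mathfrak S(L)=\infty$, then $L$ has the Northcott property. We give a simpler proof of the following result [CF, Theorem 1.2].

**Theorem 1 (Checcoli–Fehm).** *Let $(G_i)_{i\ge1}$ be finite solvable groups. There is a totally real Galois extension $L/\mathbb Q$ with $\operatorname{Gal}(L/\mathbb Q)\cong\prod_i G_i$ that has finite local degree at every prime and satisfies $\mathfrak S(L)=\infty$.*

### Previous proofs

The difficulty lies in the following statement, which we prove in §3.

**Proposition 2.** *Let $G$ be a finite solvable group and $S$ a finite set of places of a number field $K$. There is a Galois extension of $K$ with group $G$ in which every place of $S$ splits completely.*

This is an exercise in [NSW, p. 597], to be solved by going through the proof of Shafarevich's theorem.

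Checcoli and Fehm [CF, Appendix A] prove it by adapting an argument of Klüners and Malle [KM2]. They reduce to split embedding problems whose kernels are quotients of free pro-$p$ operator groups. They then construct auxiliary ramified local extensions and globalise them by Neukirch's Grunwald-type theorem [Ne1]. Finally they apply [NSW, Theorem 9.6.7], which solves these embedding problems with local conditions and is the technical core of Shafarevich's theorem.

Fehm and Legrand [FL] extend the result to global fields. They replace Neukirch's theorem by the construction of an auxiliary $S_n$-extension, but still rely on the local conditions in [NSW, Theorem 9.6.7]. Demeio [De] recently solved the Grunwald problem for solvable groups up to the Brauer–Manin obstruction. This gives much more local control, by a much longer argument.

The analytic step of Theorem 1 is derived from Chebotarev's theorem and the prime number theorem, both in [CF] and in the variant of Jenvrin [Je].

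### What is new

We deduce Proposition 2, and hence Theorem 1, by an elementary argument from the classical theorem below.

**Shafarevich's theorem** [NSW, Theorem 9.6.1]. *Every finite solvable group is a Galois group over every number field.*

Theorem 1 needs this only over $\mathbb Q$. Conversely, Theorem 1 with $G_1=G$ realises any finite solvable $G$ over $\mathbb Q$. So every proof of Theorem 1 must quote or reprove at least this much, and we quote it. It says nothing about any place, and all the local control is proved here.

The deduction uses no embedding problems, operator groups, Grunwald-type theorems or auxiliary ramified fields. It also avoids Chebotarev's theorem and the prime number theorem. Besides basic Galois, ramification and group theory, it uses three textbook facts.

- **(F1)** A completion of a number field has only finitely many extensions of a given degree in a fixed algebraic closure [La, Ch. II, §5].
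- **(F2)** In every number field other than $\mathbb Q$, some prime ramifies [Ne2, III.2.18].
- **(F3)** For a number field $E$, the Euler product $\zeta_E(s)=\prod_{\mathfrak p}(1-N\mathfrak p^{-s})^{-1}$ tends to $\infty$ as $s\to1^+$ [Ne2, VII.5.11].

## 2. Killing $k$ elements

Any $k$ vectors in $\mathbb F_p^{k+1}$ are killed by a nonzero linear form. We need the analogue for solvable groups.

**Lemma 3.** *Let $G$ be a finite solvable group and $k\ge1$. There is a finitely generated group $F$ such that any $k$ elements of $F$ lie in the kernel of some surjective homomorphism $F\to G$.*

*Proof.* We use induction on $|G|$. If $G=1$, take $F=1$. Let $G\ne1$.

**Step 1: $G=PH$ for a normal $p$-subgroup $P$ and a proper subgroup $H$.** This is standard. Let $\Phi$ be the intersection of the maximal subgroups of $G$, and let $M/\Phi$ be a minimal normal subgroup of $G/\Phi$. By solvability it is a $p$-group for some prime $p$. Hence $M=\Phi P$ for a Sylow $p$-subgroup $P$ of $M$. The Frattini argument gives $G=M\,N_G(P)=\Phi\,N_G(P)$. So $N_G(P)$ lies in no maximal subgroup, and $P$ is normal. As $P\not\subseteq\Phi$, some maximal subgroup $H$ does not contain $P$. Then $G=PH$.

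**Step 2: the group $F$.** Let $F_0$ be the group given by induction for $H$ and $k$. Put $n=|G|^k$ and form the free product

$$F=F_0*P_1*\cdots*P_n,$$

where each $P_i$ is a copy of $P$.

Let $w\in F^k$. We apply homomorphisms to tuples coordinatewise. Let $\pi:F\to F_0$ be the retraction that kills all the $P_i$, and choose a surjection $\psi:F_0\to H$ with $\psi(\pi(w))=1$. For $x\in\{0,1\}^n$ define a homomorphism $\varphi_x:F\to G$ by

$$\varphi_x|_{F_0}=\psi,\qquad \varphi_x(u)=u^{x_i}\quad(u\in P_i).$$

Then $\varphi_0=\psi\pi$, so $\varphi_0(w)=1$. For $x\neq0$ the image of $\varphi_x$ contains $P$ and $H$, so $\varphi_x$ is surjective. It remains to find $x\ne0$ with $\varphi_x(w)=1$.

**Step 3: an alternating sum.** Consider the group algebra $R=\mathbb F_p[G^k]$, of dimension $n$. Let $J$ be the two-sided ideal generated by the elements $u-1$ with $u\in P^k$. In a simple $R$-module, the vectors fixed by $P^k$ form a nonzero submodule, because $P^k$ is a normal $p$-subgroup. So $J$ annihilates every simple module. Since $R$ has a composition series of length at most $n$, we get $J^n=0$.

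Write $w$ as a product of elements of the subgroups $F_0^k,P_1^k,\dots,P_n^k$, which generate $F^k$. Under $\varphi_x$, a factor from $F_0^k$ goes to an element independent of $x$. A factor $u\in P_i^k$ goes to

$$u^{x_i}=1+x_i(u-1)\in R.$$

Multiplying out, $\varphi_x(w)$ is a sum of terms $x_{i_1}\cdots x_{i_d}\,a$, with $a\in J^d$ independent of $x$. The terms with $d\ge n$ vanish. Every other term omits some variable $x_i$, so its alternating sum over $\{0,1\}^n$ is zero. Therefore

$$\sum_{x\in\{0,1\}^n}(-1)^{x_1+\dots+x_n}\,\varphi_x(w)=0\quad\text{in }R.$$

Each $\varphi_x(w)$ belongs to the basis $G^k$ of $R$. The summand for $x=0$ is the basis element $1$, and it must cancel. Hence $\varphi_x(w)=1$ for some $x\ne0$. ∎

## 3. Proof of Proposition 2

We may assume $S\neq\emptyset$. For $v\in S$, let $C_v\subseteq\overline{K_v}$ be the compositum of all extensions of $K_v$ of degree at most $|G|$. By (F1),

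$$k=\sum_{v\in S}[C_v:K_v]$$

is finite. Take $F$ from Lemma 3 for $G$ and this $k$.

As $F$ is finitely generated, there are only finitely many surjections $\rho_1,\dots,\rho_m:F\to G$. Let $\Gamma$ be the image of $(\rho_1,\dots,\rho_m):F\to G^m$. It is a finite solvable group. Let $N_j\subseteq\Gamma$ be the kernel of the $j$-th projection. Then $\Gamma/N_j\cong G$ and $\bigcap_jN_j=1$. By Lemma 3, any $k$ elements of $\Gamma$ lie in a common $N_j$.

By Shafarevich's theorem there is a Galois extension $E/K$ with group $\Gamma$. Any such $E$ will do. The fixed fields $E_j=E^{N_j}$ are Galois over $K$ with group $G$, and their compositum is $E$.

For each $v\in S$ fix a $K$-embedding $E\subseteq\overline{K_v}$. Since $[E_jK_v:K_v]\le|G|$ for every $j$, we have $E\subseteq C_v$. So the decomposition group $D_v=\operatorname{Gal}(EK_v/K_v)\subseteq\Gamma$ has order at most $[C_v:K_v]$.

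Thus $\bigcup_{v\in S}D_v$ has at most $k$ elements, and it lies in some $N_j$. For this $j$ we have $E_j\subseteq E^{D_v}\subseteq K_v$ for all $v\in S$. As $E_j/K$ is Galois, every $v\in S$ splits completely in $E_j$. ∎

## 4. Proof of Theorem 1

For a Galois extension $E/\mathbb Q$, let $T(E)$ be the set of primes of local degree $1$, that is, the completely split primes. If $E/\mathbb Q$ is finite, then

$$\sum_{p\in T(E)}\frac1p=\infty.\tag{1}$$

Indeed, (F3) forces $\sum_{\mathfrak p}1/N\mathfrak p=\infty$. There are at most $[E:\mathbb Q]$ prime ideals above each $p$, and those above an unramified $p\notin T(E)$ have norm at least $p^2$. So the primes outside $T(E)$ contribute only a finite amount.

Put $L_0=\mathbb Q$ and $n_0=1$. Given a finite Galois extension $L_{i-1}/\mathbb Q$, use (1) to choose an integer $n_i>n_{i-1}$ that exceeds every prime ramified in $L_{i-1}$ and satisfies

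$$\sum_{p\in T(L_{i-1}),\ p\le n_i}\frac1p\ \ge\ i.\tag{2}$$

By Proposition 2 there is a Galois extension $M_i/\mathbb Q$ with group $G_i$ in which the real place and all primes $p\le n_i$ split completely. Put $L_i=L_{i-1}M_i$. The union $L=\bigcup_iL_i$ is Galois and totally real.

*Galois group.* The field $M_i\cap L_{i-1}$ is unramified at the primes $p\le n_i$ because $M_i$ is, and at the primes $p>n_i$ because $L_{i-1}$ is. By (F2) it equals $\mathbb Q$. So restriction gives $\operatorname{Gal}(L_i/\mathbb Q)\cong\operatorname{Gal}(L_{i-1}/\mathbb Q)\times G_i$. In the limit, $\operatorname{Gal}(L/\mathbb Q)\cong\prod_iG_i$.

*Local degrees.* A prime $p\le n_i$ splits completely in every $M_j$ with $j\ge i$. Hence $L$ and $L_{i-1}$ have the same local degree at $p$. Since $n_i\to\infty$, all local degrees of $L$ are finite.

*Divergence.* By the previous paragraph, every prime occurring in (2) lies in $T(L)$. As $i$ is arbitrary, $\sum_{p\in T(L)}1/p=\infty$. Therefore

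$$\mathfrak S(L)\ \ge\sum_{p\in T(L)}\frac{\log p}{p+1}\ \ge\ \frac13\sum_{p\in T(L)}\frac1p\ =\ \infty.\qquad∎$$

## 5. Sources of the ideas, and limits of the method

The tower in §4 is that of [CF], slightly streamlined, and the proof of (1) is classical. The contribution of this note is §§2–3, which replace the appendix of [CF]. They draw on the following ideas.

- Serre observed that if every finite group is a Galois group over $\mathbb Q$, then every finite group has a totally real realisation (see [KM1]). His argument also descends from a larger group. For cyclic groups of prime order, a descent that kills Frobenius elements appears in [CF, Lemma 3.1].
- Killing given elements by a surjection from a large generic object is the idea of Shafarevich's shrinking procedure; compare [SW, Proposition 2]. The decomposition in Step 1 is the usual one in that theory.
- Lemma 3 is a close relative of the theorem of Nikolov and Segal [NS] that, in a fixed finite solvable group, the probability of satisfying a word has a positive lower bound independent of the word. Their theorem implies the case $k=1$, since a long random tuple generates $G$ with probability close to $1$. The group-algebra argument in Step 3 is modelled on Olson's [Ol].
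- The bound on the local degrees of a compositum of fields of bounded degree is used in [BZ].

The proof only needs realisations of subgroups of finite powers of the $G_i$. These groups are very large, so it gives no useful discriminant bounds.

Finally, Lemma 3 fails for every non-solvable $G$, even for $k=1$. For each $d$, Abért [Ab, Theorem 1] constructs a word in $d$ letters that is satisfied by exactly those $d$-tuples in $G$ that generate a solvable subgroup. If $F$ has $d$ generators, the value of this word at those generators is killed by no surjection $F\to G$.
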